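\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\st}[2]{\medskip\noindent{\sc #1.} {\em #2}\par}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\Box$\par}
\begin{document}

\begin{center}
{\Large\bf Eigenvalue Rigidity of One-dimensional Mappings\\[4pt] with Arbitrary Critical Orbits}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
{\large\bf Abstract}
\end{center}

We determine how much smoothness is needed for the eigenvalues at periodic points to classify topologically exact one-dimensional mappings with power law critical points. In the class $C^{1+\alpha}$ with $\alpha=1$, a conjugacy which preserves the eigenvalues is smooth off a finite set, whatever the critical orbits are. For $\alpha<1$ the same holds under an exponential decay condition, and it fails without that condition. We construct a family of unimodal mappings, of class $C^{1+\alpha}$ for every $\alpha<1$, with only expanding periodic points and with the same eigenvalues, exponent and asymmetry, no two of which are smoothly conjugate.

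\begin{center}{\large\bf Contents}\end{center}

\noindent \S1 Introduction.\\
\S2 From Eigenvalues to Derivatives.\\
\S3 The Smooth Classification.\\
\S4 Mappings Which Are Not Determined by Their Eigenvalues.

\section*{\S1 Introduction}

{\bf Eigenvalues as smooth invariants.} Let a homeomorphism $h$ conjugate two smooth mappings $f$ and $g$ of an interval or a circle, so that $h\circ f=g\circ h$. The eigenvalue, or multiplier, of $f$ at a point $p$ of period $n$ is $Df^n(p)$. A smooth $h$ preserves eigenvalues, and the rigidity problem asks for the converse. For expanding circle mappings the converse goes back to Shub and Sullivan [SS], [Su].

Jiang [J3] treated geometrically finite mappings. These are $C^{1+\alpha}$-mappings with power law critical points whose critical orbits are finite and whose natural Markov partitions shrink exponentially. His complete invariant is the scaling function together with the asymmetries at the critical points [J3, Theorem B]. The scaling function determines the eigenvalues and the critical exponents, and it can be replaced by them when the periodic points are dense [J3, Theorem C].

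For recurrent critical points the known results concern unimodal mappings. Lyubich [Ly] treated Fibonacci mappings. Martens and de Melo [MM] treated $S$-unimodal mappings whose attractor is a cycle of intervals, and obtained a $C^2$-conjugacy on the attractor. Li and Shen [LS] went on to $S$-unimodal mappings with Cantor attractors. We claim no novelty in the $S$-unimodal case.

For several critical points there are the theorems of Jiang [J] on quasi-hyperbolic mappings, and of Alves, Pinheiro and Pinto [APP] on $C^3$ multimodal mappings without neutral periodic points. Both assume that $h$ is already differentiable, in a uniform sense, at some point. One obstacle to starting from the eigenvalues is that the arguments of [SS] and [MM] rest on ergodicity, while a transitive multimodal polynomial need not be ergodic for Lebesgue measure [vS].

\medskip
{\bf The results of this paper.} Let $M$ be $[0,1]$ or $\mathbb R/\mathbb Z$, and write $|\cdot|$ for Lebesgue measure. Intervals are non-degenerate, and conjugacies preserve orientation. We use the smoothness scale of [J3].

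\st{Definition 1}{Let $0<\alpha\le1$. A $C^1$-mapping $f:M\to M$ is a $C^{1+\alpha}$-mapping if its set $CP$ of critical points is finite and non-empty, $f'$ is locally $\alpha$-H\"older off $CP$, and each $c\in CP$ has an exponent $\gamma>1$ such that, on each side of $c$, the function $|f'(x)|/|x-c|^{\gamma-1}$ extends to a positive $\alpha$-H\"older function on a closed one-sided neighborhood of $c$. The ratio of its two limits at $c$ is the asymmetry of $f$ at $c$.}

Thus $C^{1+1}$ refers to Lipschitz derivatives. This class contains all $C^2$ multimodal mappings with non-flat critical points. We call $f$ \underline{exact} if every interval is mapped onto $M$ by some iterate. We say that $f$ and $g$ have the \underline{same eigenvalues on $U$} if $|Df^n(p)|=|Dg^n(h(p))|$ whenever $f^n(p)=p\in U$.

\st{Theorem A}{Suppose $f$ and $g$ are exact $C^{1+1}$-mappings, conjugate by $h$, with the same eigenvalues on some non-empty open set. Then there is a finite set $E$ such that $h$ is a local $C^{1+1}$-diffeomorphism on $M\setminus E$. If $f$ and $g$ are $C^r$ off their critical points, where $r=2,3,\dots,\infty$ or $\omega$, then $h$ is $C^r$ on $M\setminus E$.}

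Nothing is assumed about the critical orbits, the exponents, the asymmetries or the Schwarzian derivative. Neutral periodic points and wild attractors are allowed.

Let $\lambda_n$ be the largest length of a component of $\{x:Df^n(x)\ne0\}$. The \underline{exponential decay condition} is that $\lambda_n\le K\theta^n$ for some $K>0$ and $\theta<1$. For an exact mapping with finite critical orbits this is equivalent to the condition of [J3], because each interval of the first Markov partition contains a critical point of a fixed iterate in its interior. The next theorem removes the finiteness of the critical orbits for every $\alpha$.

\st{Theorem B}{Let $0<\alpha<1$. Suppose $f$ and $g$ are exact $C^{1+\alpha}$-mappings which satisfy the exponential decay condition, are conjugate by $h$, and have the same eigenvalues on some non-empty open set. Then $h$ is a local $C^{1+\alpha}$-diffeomorphism off a finite set.}

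The exponents and asymmetries are needed only at the finitely many remaining points.

\st{Corollary 1}{In Theorem A or Theorem B, suppose $M=[0,1]$.

(a) If all interior critical points of $f$ and $g$ are turning points, then $h$ is a local $C^{1+\alpha}$-diffeomorphism on $(0,1)$.

(b) Suppose $h$ maps the critical points of $f$ onto those of $g$, preserves their exponents, and preserves the asymmetries at the interior critical points which are not turning points. Then $h$ is a $C^1$-diffeomorphism of $M$. It is $C^{1+\alpha}$ if no critical orbit contains a neutral periodic point, which is always so in Theorem B.}

For exact interval mappings these results contain Theorems B and C of [J3]. A transitive piecewise monotone interval mapping is exact, or its square is exact on each of two halves [R]. So the theorems also apply to any cycle of intervals on which $f$ is transitive. A smooth conjugacy on such a cycle need not extend beyond it, as noted in [MM].

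It is natural to hope that the decay condition can be removed for all $\alpha$, at least when all periodic points are expanding. This is false.

\st{Theorem C}{For every $\gamma>1$ there are exact unimodal mappings $f_s$ of $[0,1]$, $s\ge0$, all topologically conjugate to $4x(1-x)$, with the following properties.

(a) Each $f_s$ is a $C^{1+\alpha}$-mapping for every $\alpha<1$. Its critical point has exponent $\gamma$ and asymmetry $1$.

(b) The eigenvalue at each periodic point is independent of $s$ and has modulus greater than $1$.

(c) For $s\ne s'$ the conjugacy between $f_s$ and $f_{s'}$ is unique and bi-Lipschitz, but it is not $C^1$ on any interval.}

\st{Corollary 2}{Let $0<\alpha\le1$. The eigenvalues and the critical points, with their exponents and asymmetries, form a complete set of $C^1$-invariants within every topological conjugacy class of exact $C^{1+\alpha}$-mappings of $[0,1]$ if and only if $\alpha=1$.}

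The mappings $f_s$ do not satisfy the exponential decay condition. They therefore also give a negative answer to Question 1 of [J2], which asks whether a $C^{1+\alpha}$-mapping with only expanding periodic points is geometrically finite as soon as it is conjugate to a geometrically finite mapping. For $\alpha<1$ we do not determine the slowest decay that suffices in Theorem B.

\section*{\S2 From Eigenvalues to Derivatives}

In \S2 and \S3, $f$ is an exact $C^{1+\alpha}$-mapping with $d$ critical points, and $L=\sup|f'|$. Exactness gives $L>1$. A non-critical point is given the exponent $1$.

\subsection*{\S2.1 Power laws and periodic points.}

\st{Lemma 1}{Let $y\in M$, and let $\Gamma$ be the product of the exponents at $y,\dots,f^{n-1}(y)$. On a small one-sided neighborhood of $y$,
\[ |Df^n(x)|=\delta(x)|x-y|^{\Gamma-1},\qquad |f^n(x)-f^n(y)|=a(x)^\Gamma, \]
where $\delta$ is positive and $\alpha$-H\"older, and $a$ is a $C^{1+\alpha}$-diffeomorphism onto an interval $[0,\varepsilon]$.}

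\pf The first formula gives $|f^n(x)-f^n(y)|=|x-y|^\Gamma k(x)$, where
\[ k(x)=\int_0^1\delta(y+t(x-y))\,t^{\Gamma-1}\,dt \]
is positive and $\alpha$-H\"older. Then $a=|x-y|k^{1/\Gamma}$ satisfies $|a'|=\delta k^{1/\Gamma-1}/\Gamma$. The first formula holds for $n=1$. It passes from $n$ to $n+1$ by the chain rule and this expression for $|f^n(x)-f^n(y)|$. \epf

The same computation shows that Definition 1 is preserved by iteration and by $C^{1+\alpha}$ changes of coordinate.

\st{Lemma 2}{(a) For every $\varepsilon>0$ there is $N$ such that $f^n(I)=M$ whenever $I$ is an interval with $|I|\ge\varepsilon$ and $n\ge N$.

(b) For every $\varepsilon>0$ there is $\eta>0$ such that an interval $I$ with $|f^n(I)|\le\eta$ for some $n\geq0$ has $|I|\le\varepsilon$.

(c) Periodic points are dense and non-critical. If $q$ is an even multiple of the period of $p$, then $f^q$ moves every nearby $x\ne p$ strictly away from $p$. There are finitely many periodic points of each period.}

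\pf Part (a) follows by cutting $M$ into finitely many intervals shorter than $\varepsilon/2$. Part (b) follows from (a) for large $n$, and from compactness for the remaining $n$.

For (c), take two disjoint closed intervals in a given interval. Some iterate maps each of them onto $M$, and hence across at least one of the two. This yields a periodic point in one of them. No small interval is mapped into itself by an iterate. So a periodic orbit is not critical, $f^q$ is increasing near $p$, and it cannot map an interval $[p,x]$ into itself. Thus the fixed points of each iterate are isolated, and so finite in number. \epf

\st{Lemma 3}{Every interval $U$ contains infinitely many periodic points whose eigenvalues have modulus greater than $1$.}

\pf Only finitely many periodic points lie on critical orbits. Choose another periodic point $p_0$ in the interior of $U$. Let $J\subset U$ be a small closed neighborhood of $p_0$, and let $\psi:J\to J$ be the inverse branch of $f^q$ fixing $p_0$, with $q$ as in Lemma 2(c). Choose $x\ne p_0$ in the interior of $J$ with $f^m(x)=p_0$. Then $Df^m(x)\ne0$. Let $\zeta$ be the local inverse of $f^m$ with $\zeta(p_0)=x$. For large $k$, the mappings $\psi_0=\psi^k$ and $\psi_1=\zeta\psi^k$ are $C^{1+\alpha}$-diffeomorphisms of $J$ onto disjoint subintervals of $J$.

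Choose $\omega\in\{0,1\}^{\mathbb N}$ by fair coin tossing. Put $\Psi_n=\psi_{\omega_n}\cdots\psi_{\omega_1}$ and $J_n=\Psi_n(J)$. The $2^n$ possible intervals $J_n$ are disjoint, so by concavity the expectation of $|J_n|^\alpha$ is at most $2^{-n\alpha}$. Hence there is a non-periodic $\omega$ with $\sum|J_n|^\alpha<\infty$.

For this $\omega$ the $\Psi_n$ have uniformly bounded distortion, so $\sup|\Psi_n'|\to0$. Their fixed points are periodic for $f$, and are expanding for large $n$. A point fixed by infinitely many $\Psi_n$ would force $\omega$ to be periodic. So there are infinitely many such points. \epf

\subsection*{\S2.2 Matching the derivatives.}

From here to the end of \S3, $g$ is a second exact $C^{1+\alpha}$-mapping, $h\circ f=g\circ h$, and the eigenvalues agree on an open interval $U$ in the interior of $M$. By Lemma 3, choose an expanding periodic point $p\in U$ such that $p$ is on no critical orbit of $f$ and $h(p)$ is on no critical orbit of $g$. Let $q$ be twice its period, so that $\lambda=Df^q(p)=Dg^q(h(p))>1$.

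Let $\psi$ be the inverse branch of $f^q$ fixing $p$. The limit $\phi=\lim\lambda^k(\psi^k-p)$ satisfies $\phi\circ\psi=\phi/\lambda$. It is a local $C^{1+\alpha}$-diffeomorphism, because $\phi'=\prod_{k\ge0}\lambda\psi'(\psi^k)$. A $C^1$ linearizing coordinate is unique up to a constant factor. So if $f$ is $C^r$ near the orbit of $p$, then $\phi$ is $C^r$, by the linearization theorems of Sternberg [St] and, in the analytic case, Koenigs.

Extend $p+\phi$ to a diffeomorphism of $M$, use it as a coordinate, and do the same for $g$. We may then fix an open interval $W\ni p$, with closure in $U$, such that $\psi$ is affine on $\overline W$ and the corresponding branch of $g^{-q}$ is affine on $h(\overline W)$. {\em Our goal is to prove that $h$ is affine on $W$.}

The next lemma is a Liv\v sic argument [Li] in linearizing coordinates, in the spirit of [Su].

\st{Lemma 4}{Suppose $x,y\in W$, $f^n(x)=f^k(y)$ and $Df^k(y)\ne0$. Then
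\[ |Df^n(x)|\,|Dg^k(h(y))|=|Dg^n(h(x))|\,|Df^k(y)|. \]
In particular,
\begin{equation}
|Df^n(x)|=|Dg^n(h(x))|\qquad\text{whenever } x\in W \text{ and } f^n(x)\in W.
\end{equation}}

\pf First let $x\in W$ and $f^n(x)=p$. Both derivatives in (1) are non-zero by the choice of $p$. Let $\zeta$ be the local inverse of $f^n$ with $\zeta(p)=x$. For large $j$, the mapping $\zeta\psi^j$ sends $\overline W$ into a small neighborhood of $x$. It has a fixed point $x_j$, and $x_j\to x$. This point is fixed by $f^{n+qj}$, and equality of eigenvalues reads
\[ \lambda^j|Df^n(x_j)|=\lambda^j|Dg^n(h(x_j))|. \]
Letting $j\to\infty$ proves (1) in this case.

Next suppose $z=f^n(x)=f^k(y)$ satisfies $f^l(z)=p$. Apply the first case to $f^{l+n}$ at $x$ and to $f^{l+k}$ at $y$, and cancel the non-zero factors $Df^l(z)$ and $Dg^l(h(z))$. This gives the identity. Such points $x$ are dense by exactness. Since $Df^k(y)\ne0$, the point $y$ depends continuously on $x$, and the identity follows in general. Taking $k=0$ gives (1). \epf

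\subsection*{\S2.3 From one interval to the whole space.}

\st{Proposition 1}{If $h$ is affine on $W$, then the conclusions of Theorem A, Theorem B and Corollary 1 hold.}

\pf Choose $N$ with $f^N(W)=M$. Let $E$ consist of the critical values of $f^N$ and the $h$-preimages of the critical values of $g^N$. A point outside $E$ is $f^N(y)$ for some $y\in W$. Near it, $h=g^N\circ h\circ(f^N)^{-1}$ is a composition of local diffeomorphisms of the stated smoothness. This gives the two theorems.

Let $M=[0,1]$. For an interior point $z$, the function $f^N-z$ has finitely many zeros and changes sign on $W$. So $z=f^N(y)$ for some $y\in W$ at which $f^N$ is locally injective. The points $y,\dots,f^{N-1}(y)$ are then interior points and are not turning points. Under the hypothesis of Corollary 1(a) they are not critical, and neither are their images under $h$. This proves (a).

For (b), fix a point $y\in M$ and one of its sides. Let $a$ and $b$ be given by Lemma 1, with $n=1$, for $f$ at $y$ and for $g$ at $h(y)$. Let $\gamma$ be the common exponent, and put $k=b\circ h\circ a^{-1}$. Let $H$ be $h$ on the corresponding side of $f(y)$, written in terms of the distances from $f(y)$ and $h(f(y))$. Then $H(t^\gamma)=k(t)^\gamma$, so
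\begin{equation}
H'(t^\gamma)=k'(t)\Big(\frac{k(t)}t\Big)^{\gamma-1},\qquad
k'(t)=H'(t^\gamma)\Big(\frac{H(t^\gamma)}{t^\gamma}\Big)^{1/\gamma-1}.
\end{equation}
By the first formula, if $h$ is a $C^1$-diffeomorphism on this side of $y$, then it is one on the corresponding side of $f(y)$. Its one-sided derivative there is $h'(y\pm)^\gamma\delta_g^\pm/\delta_f^\pm$, where $\delta_f^\pm$ and $\delta_g^\pm$ are the one-sided limits in Definition 1. If $y$ is not a turning point and the asymmetries agree, then equal one-sided derivatives at $y$ give equal one-sided derivatives at $f(y)$.

Apply this along the orbit segment found above. For a boundary point $z$, use one side of any $y\in W$ with $f^N(y)=z$. It follows that $h$ is a $C^1$-diffeomorphism of $M$.

Suppose finally that no critical orbit contains a neutral periodic point. The orbit of a point of $E$ either leaves $E$ or reaches a cycle in $E$. Such a cycle lies on a critical orbit, so it is expanding. In linearizing coordinates at this cycle, $h$ is $C^1$ and commutes with a linear contraction, so it is linear. In both cases the orbit reaches a point near which $h$ is $C^{1+\alpha}$. The second formula in (2) pulls this property back, on each side. Hence $h$ is $C^{1+\alpha}$.

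Exponential decay excludes neutral periodic points. Indeed, the successive preimages of a small interval along a neutral cycle shrink subexponentially, and the corresponding iterates have no critical points on them. \epf

\noindent{\bf Remark.} For intervals $I\subset J\subset W$ one has
\[ \lim_{k\to\infty}|\psi^k(I)|/|\psi^k(J)|=|\phi(I)|/|\phi(J)| \]
in any $C^{1+\alpha}$ coordinate. In the Markov case, for intervals of the partitions, these limits are products of values of the scaling function of [J3]. If $h$ preserves them, then $h$ is affine on $W$. So the scaling ratios at one expanding periodic point determine the smooth structure for every $\alpha$; compare [J], [APP]. The problem is whether the eigenvalues determine these ratios.

\subsection*{\S2.4 Conical points.}

\st{Definition 2}{A point $x$ is conical for $f$ if there are a constant $C$, intervals $T_k\ni x$ with $|T_k|\to0$, and integers $n_k$ such that $|f^{n_k}(T_k)|\ge1/C$ and $|Df^{n_k}|\le C/|T_k|$ on $T_k$.}

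By Lemma 2(a) we may arrange that $f^{n_k}(T_k)=M$, by increasing $C$ and adding a constant to $n_k$. The following is a form of the density argument in [SS] and [MM].

\st{Proposition 2}{If almost every point is conical for $f$, and almost every point is conical for $g$, then $h$ is affine on $W$.}

\pf Put $\mu(A)=|h(A)|$. Suppose $f^n$ is injective on an interval $A\subset W$ and $f^n(A)\subset W$. By (1),
\[ \mu(f^n(A))=\int_{h(A)}|Dg^n|=\int_A|Df^n|\,d\mu . \]
Also by (1), $h'(f^n(y))=h'(y)$ whenever $y,f^n(y)\in W$, $h'(y)$ exists and $Df^n(y)\ne0$.

Choose a conical point $x\in W$ at which $h$ is differentiable and which is a Lebesgue point of $h'$. Put $\kappa=h'(x)$. For large $k$ we have $T_k\subset W$, and $f^{n_k}$ maps $T_k\cap f^{-n_k}(W)$ onto $W$. Therefore
\[ \mu(W)\le C\,\frac{\mu(T_k)}{|T_k|}\longrightarrow C\kappa,\qquad
\int_W|h'-\kappa|\le\frac C{|T_k|}\int_{T_k}|h'-\kappa|\longrightarrow0 . \]
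Thus $h'=\kappa>0$ almost everywhere on $W$.

By symmetry $(h^{-1})'$ equals a constant almost everywhere on $h(W)$. This constant is $1/\kappa$, because the image under $h$ of the set $\{h'=\kappa\}$ has positive measure. Hence $|h(W)|\ge\kappa|W|$ and $|W|\ge|h(W)|/\kappa$. Equality holds, so $h$ has no singular part on $W$ and is affine there. \epf

\section*{\S3 The Smooth Classification}

We prove Theorem A in \S3.1 and \S3.2, where $\alpha=1$. We prove Theorem B in \S3.3.

\subsection*{\S3.1 An infinite critical orbit.}

Here no ergodic property is used. The critical point itself supplies the regularity of $h$.

\st{Lemma A1}{If $f$ or $g$ has an infinite critical orbit, then $h$ is affine on $W$.}

\pf By symmetry, let $c$ be a critical point of $f$ with an infinite orbit. Let $N$ and $E$ be as in the proof of Proposition 1. Choose $j\ge1$ with $f^j(c)\notin E$, and choose $x_0,y_0\in W$ with $f^N(x_0)=c$ and $f^N(y_0)=f^j(c)$.

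Near $x_0$ define $F=(f^N)^{-1}\circ f^{N+j}$, using the inverse branch through $y_0$. Then $G=h\circ F\circ h^{-1}$ is given by the same formula with $g$ in place of $f$. Lemma 4 says that $|F'|=|G'\circ h|$. By Lemma 1, for small $t>0$,
\[ |F'(x_0+t)|=\delta_1(t)\,t^{\Gamma_1-1},\qquad |G'(h(x_0)+t)|=\delta_2(t)\,t^{\Gamma_2-1}, \]
with $\delta_1,\delta_2$ positive and Lipschitz. Both $\Gamma_1$ and $\Gamma_2$ exceed $1$, since $F'(x_0)=0$.

Put $a_i(t)=t\,\delta_i(t)^{1/(\Gamma_i-1)}$. These functions are Lipschitz, and $a_i'(t)=A_i+O(t)$ almost everywhere, with $A_i>0$. So they are bi-Lipschitz near $0$. With $\beta=(\Gamma_1-1)/(\Gamma_2-1)$, the identity $|F'|=|G'\circ h|$ becomes
\[ h(x_0+t)-h(x_0)=a_2^{-1}\big(a_1(t)^\beta\big). \]
Hence $h$ is locally bi-Lipschitz on some interval $(x_0,x_0+t_0)$, and $h'(x_0+t)=(A+o(1))\,t^{\beta-1}$ as $t\to0$ outside a null set, with $A>0$.

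Given $\varepsilon>0$, there are therefore an open interval $I\subset W$ and $\kappa>0$ such that $h$ is Lipschitz on $I$ and $\kappa\le h'\le(1+\varepsilon)\kappa$ almost everywhere on $I$. Choose $n$ with $f^n(I)=M$. All but finitely many points of $W$ are of the form $f^n(x)$ with $x\in I$ and $Df^n(x)\ne0$. Near such a point $h=g^n\circ h\circ(f^n)^{-1}$ is Lipschitz, and (1) gives $h'\circ f^n=h'$ almost everywhere.

So $h$ is absolutely continuous on $W$, and $\kappa\le h'\le(1+\varepsilon)\kappa$ almost everywhere on $W$. Since $\varepsilon$ is arbitrary, $h'$ is constant. \epf

\subsection*{\S3.2 Finite critical orbits.}

Suppose all critical orbits of $f$ are finite. The arguments here adapt those of Ma\~n\'e [Ma] and Jiang [J2, \S3.2]. We give them in full because neutral cycles, even on the critical orbits, must be allowed.

Let $P$ be the union of the orbits of the critical points and of the boundary points. Since $f$ is onto, a boundary point is periodic or lies on a critical orbit. So $P$ is finite. An interval disjoint from $P$ can be pulled back diffeomorphically along any orbit ending in its closure, provided that this closure also misses $P$.

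\st{Lemma A2}{For each $r>0$ there is $C_r$ such that, if $f^n$ maps $T$ diffeomorphically onto an interval at distance at least $r$ from $P$, then
\[ \log\frac{|Df^n(x)|}{|Df^n(y)|}\le C_r\sum_{i=0}^n|f^i(T)|\qquad\text{for }x,y\in T. \]}

\pf We may take $r$ small. In particular, distinct points of $P$ are more than $(L+1)r$ apart. Suppose $c\in CP$ and $0<|y-c|<r$, and let $j$ be the first time with $\dist(f^j(y),P)\ge r$. Before time $j$ the orbit of $y$ stays within $r$ of the orbit of $c$. As no critical point is periodic, it is within $r$ of $CP$ at most $d$ times before time $j$. We claim that
\begin{equation}
|Df^j(y)|\ge\kappa/|y-c|,\qquad \kappa=\kappa(r)>0 .
\end{equation}

Choose $s$ so that $z=f^s(c)$ is periodic, and let $F=f^m$, where $m$ is twice the period of $z$. For $i\le s+m$, Lemma 1 shows that $|Df^i(y)|$ is comparable to $|f^i(y)-f^i(c)|/|y-c|$. This proves (3) if $j\le s+m$.

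Otherwise put $u=f^s(y)$ and $k=\lfloor(j-s)/m\rfloor$. The intervals $F^l([u,F(u)])$, $0\le l<k$, lie near $z$ and have disjoint interiors, and $\log F'$ is Lipschitz there. So $DF^k(u)$ is comparable to
\[ |F^{k+1}(u)-F^k(u)|\,/\,|F(u)-u|. \]
The numerator is bounded below by Lemma 2(c), because $L^{-m}r\le|F^k(u)-z|\le Lr$. The denominator is at most $L^m|u-z|$. The remaining steps, fewer than $m$, take place near the cycle of $z$, where $|f'|$ is bounded below. Together with the estimate for $Df^s(y)$, this proves (3).

Now $|(\log|f'|)'|\le C/\dist(\cdot,CP)$ almost everywhere. So for almost every $x\in T$,
\[ |(\log|Df^n|)'(x)|\le C\sum_{i<n}\frac{|Df^i(x)|}{\dist(f^i(x),CP)} . \]
A term whose denominator is at least $r$ is at most $|Df^i(x)|/r$. By (3), any other term is at most $|Df^j(x)|/\kappa$, where $j\le n$ is the first time after $i$ with $\dist(f^j(x),P)\ge r$. Each $j$ occurs at most $d$ times. So the sum is at most a constant times $\sum_{j\le n}|Df^j(x)|$, and we integrate over $T$. \epf

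Call the components of the sets $M\setminus f^{-k}(P)$, $k\ge0$, Markov intervals. Any two are nested or disjoint, and their lengths tend to zero uniformly as $k\to\infty$.

Let $V$ be a Markov interval with $\dist(V,P)\ge r$. If $n\ge1$ is least with $f^n(x)\in V$, the component $T$ of $f^{-n}(V)$ containing $x$ is an \underline{entry domain} of $V$. It is a \underline{return domain} if $T\subset V$. The intervals $f(T),\dots,f^{n-1}(T)$ are disjoint from $V$, so $f(T),\dots,f^n(T)=V$ are pairwise disjoint. Their total length together with $|T|$ is at most $2$. By Lemma A2, the branch $f^n:T\to V$ has distortion at most
\[ \Delta_r=\exp(3C_r). \]
Call $T$ \underline{expanding} if $|Df^n|\ge2$ on $T$.

\st{Lemma A3}{Suppose the orbit of $x$ visits $V$ infinitely often and, from some time on, visits only expanding return domains. Then $x$ is conical.}

\pf Let $n_1<n_2<\cdots$ be the positive times of the visits, and put $n_0=0$. Let $T_k\ni x$ be the pull-back of $V$ from time $n_k$, and put $A_l=f^{n_l}(T_k)\subset V$ for $1\le l\le k$. There is $l_0$ such that $|A_l|\le2^{l-k}|V|$ for $l\ge l_0$.

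By the distortion bound for entry domains, the intervals $f^i(T_k)$ with $n_{l-1}\le i\le n_l$ have total length at most $2\Delta_r|A_l|/|V|$. So $\sum_{i\le n_k}|f^i(T_k)|$ is bounded independently of $k$. By Lemma A2 the branches $f^{n_k}:T_k\to V$ have bounded distortion, and $|T_k|\to0$ by Lemma 2(a). \epf

\st{Lemma A4}{Every point which is not eventually periodic is conical.}

\pf {\it Step 1. There is a Markov interval $V'$, at positive distance from $P$, all of whose return domains are expanding.}

Fix a Markov interval $V$ with $\dist(V,P)=r>0$, and put $\Delta=\Delta_r$. By exactness, some orbits go from $V$ to points arbitrarily close to a cycle in $P$ and later come back to $V$. So $V$ has return domains with arbitrarily long return times, and these are arbitrarily short. By Lemma 2(b), choose a return domain $V'$, with return time $n$, all of whose pull-backs have length at most $|V|/(2\Delta^2)$.

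A return domain $T$ of $V'$ has return time at least $n$, so $f^n(T)$ is a pull-back of $V'$. Bounded distortion of $f^n:V'\to V$ gives $|T|/|V'|\le1/(2\Delta)$. Hence $T$ is expanding.

By Lemma A3 it remains to consider a point $x$, not eventually periodic, which visits $V'$ only finitely often. By Lemma 2(c) its orbit cannot converge to a cycle, so there is $y\in\omega(x)\setminus P$. Now put $r=\dist(y,P)/3$ and $\Delta=\Delta_r$. Let $Y$ be the open interval of radius $r$ about $y$, and let $V''$ be the open middle third of $V'$.

{\it Step 2. There is $N$ such that $|Df^n(z)|\ge2\Delta$ for every $z\in Y$ of least period $n\ge N$ whose orbit $O$ misses $V''$.}

Fix an open interval $Z$, with closure in $Y$, which some iterate maps into $V''$. Then $O$ misses $Z$. Let $z'$ be a point of $O\cap Y$ nearest to $Z$, and let $I$ be the open interval from $z'$ to the far endpoint of $Z$. It contains no point of $O$, and $|I|\ge|Z|$.

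Pull $I$ back once around the cycle, obtaining $I_0,\dots,I_n=I$. The intervals $I_0,\dots,I_{n-1}$ contain no point of $O$, and they are attached to distinct points of $O$. So no point lies in more than two of them, and $\sum_{i\le n}|I_i|\le3$. By Lemma A2,
\[ |Df^n(z)|=|Df^n(z')|\ge|Z|/(\Delta|I_0|). \]
By Lemma 2(a), $|I_0|\to0$ uniformly as $n\to\infty$. This proves Step 2.

{\it Step 3. The point $x$ is conical.}

If $y$ is periodic, it is not isolated in $\omega(x)$, since it repels the orbit of $x$ infinitely often. So in any case there is $y'\in\omega(x)\cap Y$ which is not periodic with period less than $N$. Choose a Markov interval $V$ with $y'\in\overline V$ which $x$ visits infinitely often. Take it so short that $\overline V\subset Y$, that $\overline V$ contains no periodic point of period less than $N$, and that all pull-backs of $V$ are shorter than $|V'|/3$.

Let $T$ be a return domain of $V$, with return time $n$, which $x$ visits after its last visit to $V'$. Then $f^n$ has a fixed point $z\in\overline T$. The orbit of $z$ stays within $|V'|/3$ of points outside $V'$, so it misses $V''$. Its least period is at least $N$ and divides $n$. By Step 2, $|Df^n(z)|\ge2\Delta$, so $T$ is expanding. Lemma A3 applies. \epf

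\noindent{\it Proof of Theorem A.} If $f$ or $g$ has an infinite critical orbit, use Lemma A1. Otherwise Lemma A4 applies to both mappings. The eventually periodic points are countable, so Proposition 2 applies. In both cases $h$ is affine on $W$, and Proposition 1 completes the proof. \epf

\subsection*{\S3.3 Exponential decay.}

Now $\alpha$ is arbitrary and $\lambda_n\le K\theta^n$. We need only one half of the Koebe principle. It follows from a cross-ratio estimate of the kind used in [MS, Chapter IV].

\st{Lemma B1}{There are $\delta_0,b>0$ with the following property. Suppose $f^n$ has no critical point in the interior of $\hat T$, and $|f^i(\hat T)|\le\delta_0$ for $0\le i\le n$. Let $T\subset\hat T$ be such that $f^n(T)$ is obtained from $f^n(\hat T)$ by removing an interval of length $\eta$ at each end. Then
\[ |Df^n|\le\frac{2\delta_0^2}{b\,\eta\,|T|}\qquad\text{on }T. \]}

\pf For a diffeomorphism $F$ on $[x,y]$ put
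\[ Q(F;x,y)=\frac{|F(x)-F(y)|^2}{|x-y|^2\,|F'(x)F'(y)|}. \]
This quantity is multiplicative under composition. It is at least $\exp(-C|x-y|^\alpha)$ if $\log|F'|$ is $\alpha$-H\"older. It is at least $1$ for $F(t)=t^\gamma$, $t>0$, because $\sinh(\gamma u)\ge\gamma\sinh u$ for $u\geq0$.

By Lemma 1, there is therefore $\delta_0$ such that $Q(f;x,y)\ge\exp(-C|x-y|^\alpha)$ whenever $[x,y]$ has length at most $\delta_0$ and misses $CP$. For $x,y$ in the interior of $\hat T$ we have $|f^i([x,y])|\le\lambda_{n-i}$ for $i<n$. Hence
\[ Q(f^n;x,y)\ge b=\exp\Big(-C\sum_{k\ge1}\lambda_k^\alpha\Big)>0 . \]

Let $\zeta$ be the inverse of $f^n|\hat T$, say increasing. Write $f^n(T)=[u_-,u_+]$, and fix $u$ in this interval. By symmetry we may assume that $\zeta(u_+)-\zeta(u)\ge|T|/2$. For $u_+<v<u_++\eta$ the bound on $Q$ gives
\[ \frac{\zeta'(v)}{(\zeta(v)-\zeta(u))^2}\ge\frac b{\zeta'(u)(v-u)^2}\ge\frac b{\zeta'(u)\,\delta_0^2}. \]
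The integral of the left side over these $v$ is at most $1/(\zeta(u_+)-\zeta(u))\le2/|T|$. So $1/\zeta'(u)\le2\delta_0^2/(b\eta|T|)$. \epf

The next proof uses a stopping procedure of the type in [BLS].

\st{Lemma B2}{Almost every point is conical.}

\pf Choose $N$ with $2^{(d+1)/N}\theta<1$. Choose $\delta<\delta_0/L$ so small that an interval of length $\delta$ contains at most one critical point, and that $c\notin f^j([c-\delta,c+\delta])$ for $c\in CP$ and $1\le j\le N$. Put $\eta=\delta L^{-N}/4$.

Start with an interval $I$ of length less than $\delta$, declared active at time $0$. An interval $A$ active at time $n$ will have $|f^n(A)|<\delta$, and no critical point of $f^n$ in its interior. We pass to time $n+1$ in two stages.

First, if the interior of $f^n(A)$ contains a critical point, {\em cut} $A$ in two at its preimage. Second, consider each resulting piece $A'$. If $|f^{n+1}(A')|<\delta$, it stays active. Otherwise {\em split} it into two end pieces, whose images under $f^{n+1}$ have length $\eta$, and a middle piece $T$. The end pieces stay active, and $T$ is stopped. By Lemma B1,
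\begin{equation}
|f^{n+1}(T)|\ge\delta/2\qquad\text{and}\qquad|Df^{n+1}|\le C/|T|\ \text{ on }T,
\end{equation}
with $C$ independent of $I$.

Along a line of descent, two cuts at the same critical point are more than $N$ steps apart, by the choice of $\delta$. Two splits are more than $N$ steps apart, because $L^N\eta<\delta$. Each cut or split replaces one active piece by two. So at most $2^{(d+1)(n/N+1)}$ intervals are active at time $n$, and each has length at most $K\theta^n$. Their total length tends to zero.

Thus almost every point of $I$ lies in an interval $T\subset I$ satisfying (4). Apply this to the intervals of a sequence of partitions of $M$ with mesh tending to zero. \epf

Lemma B2, applied to $f$ and to $g$, and Propositions 2 and 1 prove Theorem B. The proof of Corollary 1 is now also complete.

\section*{\S4 Mappings Which Are Not Determined by Their Eigenvalues}

We first build a tent-like mapping whose slope has modulus $1$ on two invariant Cantor sets of positive measure, and modulus greater than $1$ elsewhere. We then change the relative weight of the preimages of the two sets. The gap lengths are those of the classical Denjoy examples [H]. A Denjoy-type mapping which is not conjugate to any geometrically finite one is mentioned in [J2], and the idea of a transitive mapping with two intermingled basins is in [vS].

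\subsection*{\S4.1 Two Cantor sets for the tent mapping.}

We use the following facts about the doubling mapping $\sigma$ of $\mathbb R/\mathbb Z$; see [BS] and [Z]. For each irrational $\rho\in(0,1)$ there is a minimal Cantor set $K_\rho$, the Sturmian set with rotation number $\rho$. These sets are pairwise disjoint, and $K_{1-\rho}=-K_\rho$. The complementary arcs of $K_\rho$ are $I_0^\rho,I_1^\rho,\dots$, with $|I_n^\rho|=2^{-n-1}$ and $\sigma(I_n^\rho)=I_{n-1}^\rho$ for $n\ge1$. In particular $\sigma$ is injective on $K_\rho$, except that it identifies the endpoints of $I_0^\rho$.

Let $T(x)=1-|1-2x|$ on $[0,1]$, and let $\pi(x)=2\dist(x,\mathbb Z)$, so that $\pi\circ\sigma=T\circ\pi$. Fix distinct irrationals $\rho_1,\rho_2\in(0,1/2)$, and put
\[ K^i=\pi(K_{\rho_i}),\qquad K=K^1\cup K^2,\qquad K'=K\cup\{0,\tfrac12,1\}. \]
The mapping $\pi$ is injective on $K_{\rho_1}\cup K_{\rho_2}$. So $K^1$ and $K^2$ are disjoint minimal Cantor sets of $T$, and $T$ is injective on $K$ off a finite set.

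Let $\nu$ be the sum of an invariant probability measure on $K^1$ and one on $K^2$. By minimality it has no atoms and its support is $K$. By invariance and injectivity,
\begin{equation}
\nu(T(A))=\nu(A)\qquad\text{for Borel sets }A\subset K.
\end{equation}

A \underline{gap} is a component of $[0,1]\setminus K'$. The set $\pi^{-1}(K')$ is the disjoint union of four Sturmian sets and a finite set, and these are at positive distances from one another. So all but finitely many gaps have the form $G=\pi(I_n^{\rho_i})$, with $|G|=2^{-n}$, with both endpoints in $K$, and with $T(G)$ again a gap. Call these gaps regular.

For any gap $G$ put
\[ t(G)=3+\log_2\frac1{|G|},\qquad \ell(G)=\frac{\varepsilon}{t(G)\log^2t(G)} . \]
Then $\ell(G)$ is an increasing function of $|G|$, and $\sum\ell(G)<\infty$. Let $m$ be $\nu$ plus the measure which spreads the mass $\ell(G)$ uniformly over each gap $G$.

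\st{Lemma C1}{If $\varepsilon$ is small, then $m(T(G))>\ell(G)$ for every gap $G$. For regular gaps, $m(T(G))/\ell(G)=1+O(1/t(G))$.}

\pf The interval $T(G)$ is open, has endpoints in $K'$, and has length $2|G|$. If it is a gap, then $t(T(G))=t(G)-1$, and both assertions follow.

If $T(G)$ meets $K$, then $\nu(T(G))>0$. There are finitely many such $G$, so a small $\varepsilon$ works for all of them. In the remaining case $T(G)$ consists of the point $1/2$ and two gaps, one of which has length at least $|G|$. \epf

\subsection*{\S4.2 A model with two Cantor sets of positive measure.}

Put $\chi(x)=m([0,x])$, $R=\chi(1)$ and $c=\chi(1/2)$. Then $\chi$ is a homeomorphism of $[0,1]$ onto $[0,R]$, with $|\chi(K^i)|=1$ and $|\chi(G)|=\ell(G)$.

Define a function $w$ on $[0,R]$ as follows. On $\chi(K)$ let $w=1$. If $G$ is regular and $\chi(G)=(a,a+\ell)$, let
\[ w(a+\ell u)=1+6\Big(\frac{m(T(G))}{\ell}-1\Big)u(1-u),\qquad 0\le u\le1. \]
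On the closure of each of the finitely many other intervals $\chi(G)$, let $w$ be a smooth function with integral $m(T(G))$ which is greater than $1$ in the interior, equals $1$ at endpoints in $\chi(K)$, and equals $2$ near endpoints in $\{0,c,R\}$. Lemma C1 makes this possible. Finally let
\[ S(x)=\int_0^xw\quad(x\le c),\qquad S(x)=\int_x^Rw\quad(x\ge c). \]

\st{Lemma C2}{The function $w$ is $\alpha$-H\"older for every $\alpha<1$. The mapping $S$ is a continuous exact mapping of $[0,R]$, topologically conjugate to $T$, and $S\circ\chi=\chi\circ T$ on $K'$. All its periodic points are expanding.}

\pf For $x,y$ in $\chi(\overline G)$, with $G$ regular and $t=t(G)$,
\[ |w(x)-w(y)|\le\frac{C\,|x-y|}{t\,\ell(G)}\le\frac{C\,|x-y|^\alpha}{t\,\ell(G)^\alpha}. \]
The factor $t^{-1}\ell(G)^{-\alpha}=\varepsilon^{-\alpha}t^{\alpha-1}\log^{2\alpha}t$ is bounded when $\alpha<1$. Since $w=1$ on $\chi(K)$ and $w=2$ near $c$, these bounds on the separate gaps give a global H\"older bound.

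By (5) and the choice of $w$, for $x\in K'\cap[0,1/2]$,
\[ \int_0^{\chi(x)}w=\nu([0,x])+\sum_{G\subset[0,x]}m(T(G))=m(T([0,x]))=\chi(T(x)). \]
The same computation applies on $[1/2,1]$. In particular both formulas give $S(c)=R$.

We have $w>1$ off $\chi(K)$. This set is forward invariant and contains no periodic point. So every periodic point is expanding.

Let $J$ be an interval. Since $\chi(K)$ is nowhere dense, $\int_I(w-1)$ has a positive lower bound over intervals $I$ with $|I|\ge|J|$. If no $S^n(J)$ contained $c$ in its interior, then $|S^n(J)|$ would grow at least linearly, which is impossible. So some $S^n(J)$ contains $c$, and then $S^{n+2}(J)$ contains an interval $[0,a]$. As $S(x)>x$ on $(0,c]$, the iterates of $[0,a]$ eventually cover $[0,R]$.

Thus $S$ is exact, and the intervals of monotonicity of $S^n$ shrink to points. Matching them with those of $T^n$ gives the conjugacy. \epf

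\subsection*{\S4.3 The deformation.}

Let $B=\bigcup_{n\ge0}S^{-n}(\chi(K^1))$. Then $S^{-1}(B)=B$, and $B$ is disjoint from $\chi(K^2)$. Every interval is mapped over both $\chi(K^1)$ and $\chi(K^2)$ by some iterate of $S$, which is Lipschitz. So both $B$ and its complement meet every interval in a set of positive measure. For $s\ge0$ put
\[ h_s(x)=\kappa_s\int_0^x(1+s\mathbf 1_B),\qquad S_s=h_s\circ S\circ h_s^{-1}, \]
where $\kappa_s$ is chosen so that $h_s(R)=R$. Each $h_s$ is a bi-Lipschitz homeomorphism of $[0,R]$.

\st{Lemma C3}{On each side of $h_s(c)$ the mapping $S_s$ is $C^1$, with $|S_s'|=w\circ h_s^{-1}$. For $s\ne s'$ the homeomorphism $h_{s'}\circ h_s^{-1}$ is not $C^1$ on any interval.}

\pf Let $J$ be an interval on one side of $c$. Since $\mathbf 1_B\circ S=\mathbf 1_B$,
\[ |S_s(h_s(J))|=\kappa_s\int_{S(J)}(1+s\mathbf 1_B)=\kappa_s\int_Jw\,(1+s\mathbf 1_B)=\int_{h_s(J)}w\circ h_s^{-1}. \]
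This proves the first assertion.

The derivative of $h_{s'}\circ h_s^{-1}$ equals $\kappa_{s'}/\kappa_s$ almost everywhere off $h_s(B)$. It equals $(1+s')/(1+s)$ times this number almost everywhere on $h_s(B)$. Both values occur on sets of positive measure in every interval, and a continuous derivative cannot behave in this way. \epf

\noindent{\it Proof of Theorem C.} By Lemmas C2 and C3, $|S_s'|$ is $\alpha$-H\"older for every $\alpha<1$, and it equals $2$ near $0$, $h_s(c)$ and $R$. The eigenvalues of $S_s$ are those of $S$.

Choose a homeomorphism $\Pi:[0,R]\to[0,1]$ which is a $C^\infty$-diffeomorphism on the interior, with $\Pi(x)=x^\gamma$ near $0$ and $\Pi(x)=1-(R-x)^\gamma$ near $R$. Put
\[ f_s=\Pi\circ S_s\circ\Pi^{-1}. \]
Then $f_s(y)=2^\gamma y$ near $0$ and $f_s(y)=2^\gamma(1-y)$ near $1$. Near the turning point,
\[ f_s(y)=1-2^\gamma\,|\Pi^{-1}(y)-h_s(c)|^\gamma . \]
Near every other point $f_s$ is a local $C^{1+\alpha}$-diffeomorphism. This proves (a). By Lemma C2, $f_s$ is exact and is conjugate to $T$, hence to $4x(1-x)$.

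The eigenvalue of $f_s$ at $0$ is $2^\gamma$, and the other eigenvalues are those of $S$. This proves (b).

A conjugacy from $f_s$ to $f_{s'}$ fixes $0$, the only fixed point on the boundary, and so it is increasing. It is then determined on the dense set of preimages of the turning point. Hence it equals $\Pi\circ h_{s'}\circ h_s^{-1}\circ\Pi^{-1}$. It is bi-Lipschitz, by the first formula of (2) near the endpoints. By Lemma C3 it is not $C^1$ on any interval. This proves (c). \epf

There is a constant $n_0$ such that $T^{n-n_0}$ is monotone on the gap $\pi(I_n^{\rho_1})$ for all large $n$. The corresponding interval for $f_s$ has length comparable to $1/(n\log^2n)$. So $\lambda_n(f_s)\ge C/(n\log^2n)$ for some $C>0$ and all large $n$, and no $f_s$ is geometrically finite.

Finally, a $C^1$-diffeomorphism preserves eigenvalues, critical points, exponents and asymmetries. So Corollary 2 follows from Theorem A, Corollary 1(b) and Theorem C.

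\section*{References}

\begin{itemize}
\item[{[APP]}] J. F. Alves, V. Pinheiro and A. A. Pinto, Explosion of smoothness for conjugacies between multimodal maps, J. London Math. Soc. 89 (2014); arXiv:1111.5554.
\item[{[BLS]}] H. Bruin, S. Luzzatto and S. van Strien, Decay of correlations in one-dimensional dynamics, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 621--646.
\item[{[BS]}] S. Bullett and P. Sentenac, Ordered orbits of the shift, square roots, and the devil's staircase, Math. Proc. Cambridge Philos. Soc. 115 (1994), 451--481.
\item[{[H]}] M. Herman, Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations, Publ. Math. IH\'ES 49 (1979), 5--233.
\item[{[J]}] Y. Jiang, Differentiable rigidity and smooth conjugacy, Ann. Acad. Sci. Fenn. Math. 30 (2005), 361--383.
\item[{[J2]}] Y. Jiang, Dynamics of certain smooth one-dimensional mappings II: Geometrically finite one-dimensional mappings, arXiv:math/9201278.
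\item[{[J3]}] Y. Jiang, Dynamics of certain smooth one-dimensional mappings III: Scaling function geometry, arXiv:math/9201287.
\item[{[LS]}] S. Li and W. Shen, Smooth conjugacy between $S$-unimodal maps, Nonlinearity 19 (2006), 1629--1634.
\item[{[Li]}] A. N. Liv\v sic, Homology properties of $Y$-systems, Math. Notes 10 (1971), 758--763.
\item[{[Ly]}] M. Lyubich, Teichm\"uller space of Fibonacci maps, Stony Brook IMS preprint 1993/12.
\item[{[Ma]}] R. Ma\~n\'e, Hyperbolicity, sinks and measure in one dimensional dynamics, Comm. Math. Phys. 100 (1985), 495--524.
\item[{[MM]}] M. Martens and W. de Melo, The multipliers of periodic points in one-dimensional dynamics, Nonlinearity 12 (1999), 217--227; arXiv:math/9710210.
\item[{[MS]}] W. de Melo and S. van Strien, One-dimensional Dynamics, Springer, 1993.
\item[{[R]}] S. Ruette, Chaos on the Interval, University Lecture Series 67, Amer. Math. Soc., 2017.
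\item[{[SS]}] M. Shub and D. Sullivan, Expanding endomorphisms of the circle revisited, Ergodic Theory Dynam. Systems 5 (1985), 285--289.
\item[{[St]}] S. Sternberg, Local $C^n$ transformations of the real line, Duke Math. J. 24 (1957), 97--102.
\item[{[Su]}] D. Sullivan, Quasiconformal homeomorphisms in dynamics, topology, and geometry, Proc. Internat. Congress Math. (Berkeley, 1986), 1216--1228.
\item[{[vS]}] S. van Strien, Transitive maps which are not ergodic with respect to Lebesgue measure, Ergodic Theory Dynam. Systems 16 (1996), 833--848.
\item[{[Z]}] S. Zakeri, Rotation Sets and Complex Dynamics, Lecture Notes in Math. 2214, Springer, 2018.
\end{itemize}

\end{document}
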